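# Scalar curvature operator for loop quantum gravity on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an operator for the three-dimensional scalar curvature on the whole kinematical Hilbert space of loop quantum gravity. It is gauge invariant, diffeomorphism covariant and essentially self-adjoint, and its definition uses no coordinates. The curvature is read off from the rotations and translations obtained by developing flux polyhedra along closed walks in the graph. We prove that the resulting classical function converges to the smeared Ricci scalar on all shape-regular decompositions into possibly curved convex polyhedra, of any valence and without periodicity. The operator has the same limit in coherent states, with vanishing fluctuations. The walks must grow as the graph is refined, although arbitrarily slowly. We show that this is unavoidable: no smooth, scale-free formula of bounded range converges on all such decompositions.

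## 1 Introduction

The Ricci scalar of the spatial manifold is a basic geometric observable of loop quantum gravity [1]. The functional

$$I(N)=\int d^3x\,N\sqrt q\,{}^{(3)}\!R \tag{1.1}$$

is also one of the two terms of the Hamiltonian constraint. It is harder to quantize than area or volume because it contains derivatives of the triad, and a general graph offers no coordinates in which to take them.

Alesci, Assanioussi and Lewandowski [2] obtained an operator on all graphs from Regge's formula. As they point out, it was not proved that their flux expression converges to (1.1) for smooth fields. Lewandowski and Mäkinen [3] instead used finite differences of parallel transported fluxes. Their expression converges, and their operator has since been applied to quantum-reduced loop gravity and cosmology [4, 5]. It is, however, defined on one fixed cubical graph aligned with background coordinates. They left open the extension to all graphs, naming two obstacles: the regularization of derivatives on irregular graphs, and the existence of a densely defined adjoint. The semiclassical analysis of the constraints in algebraic quantum gravity [6] is also tied to cubical graphs, and even the standard volume operator has the wrong limit on other natural graphs [7]. To our knowledge, no curvature operator has been shown to have the correct limit on irregular graphs.

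In this article we give such an operator, and prove the following.

- Its classical symbol converges to (1.1) on shape-regular meshes, with error $O(1/k+k\epsilon)$. Here $\epsilon$ is the mesh size and $k$ is the range, counted in edges. On straight cubical lattices $k=4$ suffices and the error is $O(\epsilon)$ (Theorem 1).
- No smooth, scale-free formula of bounded range converges on all shape-regular meshes. This applies in particular to the formula of [3] (Theorem 2).
- The operator is defined on all graphs and is essentially self-adjoint. For $N=1$ it descends to the diffeomorphism invariant Hilbert space (Theorem 3).
- Coherent states on irregular graphs are approximate eigenstates, with eigenvalue (1.1) (Theorem 4).

Several ingredients are borrowed. Flux polyhedra, and the coherent state quantization of their volume, are due to Bianchi, Doná and Speziale [8]; general coherent state operators were studied in [9]. Our states are a variant of the twisted geometry states of [10, 11]. The description of torsion and curvature by translational and rotational holonomy goes back to Cartan, and appears for spin networks in [12]. Large loops were proposed as probes of curvature in [13]. A different discrete curvature for flux geometries was defined in [14].

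Section 2 gives the classical identity from which we start, and section 3 the required kinematics. Section 4 contains the regularization and section 5 the operator. We conclude in section 6. The longer proofs are in the appendices.

## 2 The classical Ricci scalar

Let $\Sigma$ be closed, connected and oriented, and let $(A,E)$ be smooth Ashtekar variables with $\det E\neq0$. Both (1.1) and our regularization are even in $E$, so we may assume $\det E>0$. We identify $su(2)$ with $\mathbb R^3$ through generators satisfying $[\tau_i,\tau_j]=\epsilon_{ijk}\tau_k$, and let $SU(2)$ act on vectors by rotations.

In terms of the co-triad $\theta^i$, the densitized triad is the two-form $E^i=\frac12\epsilon_{ijk}\theta^j\wedge\theta^k$. With $\mathcal D$ the covariant exterior derivative of $A$, define two matrices and a vector by

$$dA^i+\tfrac12\epsilon_{ijk}A^j\wedge A^k=F_{ij}E^j,\qquad \mathcal D\theta^i=T_{ij}E^j,\qquad \mathcal DE^i=G^i\,\mathrm{vol}. \tag{2.1}$$

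These are the curvature, the torsion and the Gauss constraint. Writing $d(G^iE^i)=(\operatorname{div}G)\,\mathrm{vol}$, we have

$${}^{(3)}\!R=-2\operatorname{tr}F+\tfrac12(\operatorname{tr}T)^2-\operatorname{tr}(T^2)-2\operatorname{div}G. \tag{2.2}$$

This is a form of the standard identity relating the two expressions for the Hamiltonian constraint; it is derived in Appendix A. Its advantage is that $F$ and $T$ can be measured by integrals around closed curves. We do not assume that $G$ vanishes.

## 3 Loop quantum gravity

### 3.1 The kinematical Hilbert space

For a graph $\Gamma$, let $\mathcal K_\Gamma$ be the span of the spin network states with nonzero spin on every edge. The kinematical Hilbert space is an orthogonal sum [1]

$$\mathcal H_{\rm kin}=\bigoplus_\Gamma\widetilde{\mathcal H}_\Gamma . \tag{3.1}$$

Here $\widetilde{\mathcal H}_\Gamma\subset\mathcal K_\Gamma$ is the subspace in which each removable bivalent node carries a nontrivial representation of the gauge group. An isolated closed loop may be given an arbitrary node, since our operator will not involve such components. We write $\mathscr D$ for the finite linear combinations of spin network states.

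### 3.2 Fluxes and polyhedra

A point of the classical phase space of $\Gamma$ assigns to each oriented edge $e$, with source $s_e$ and target $t_e$, a holonomy $h_e$ and a flux $X_e\in\mathbb R^3$. They satisfy

$$h_{e^{-1}}=h_e^{-1},\qquad X_{e^{-1}}=-h_eX_e ,$$

and transform as $h_e\to g_{t_e}h_eg_{s_e}^{-1}$ and $X_e\to g_{s_e}X_e$.

At a node $v$, subtract from each outgoing flux the mean of all outgoing fluxes. The resulting vectors sum to zero. We call $v$ *nondegenerate* if they are nonzero, have distinct directions and span $\mathbb R^3$. By Minkowski's theorem they are then the outward area vectors of a convex polyhedron, unique up to translation [8].

Let $V_v$ be its volume, and let $y_e$ be the vector from its centroid to the centroid of the facet belonging to $e$. At a degenerate node we put $V_v=0$ and $y_e=0$.

**Lemma 1.** *On the set of nondegenerate configurations, $V_v$ and $y_e$ are locally Lipschitz functions of the fluxes. They are smooth near a simple polyhedron.*

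The proof is in Appendix B.1.

### 3.3 Coherent states

Let $\ell_0^2=8\pi\beta G_{\rm N}\hbar$ be the unit of flux. Fix a smooth function $\chi\ge0$ supported in $(-\frac12,\frac12)$, with $\int\chi^2=1$. For $z=(\sigma,g,g')\in\mathbb R_+\times SU(2)^2$ define the state of one edge

$$\Phi_z(U)=\sum_{j\ge1/2}\chi(\sqrt j-\sigma)\,(2j+1)^{3/2}\,\big[(g'^{-1}Ug)_{11}\big]^{2j}. \tag{3.2}$$

This is a superposition of products of $SU(2)$ coherent states. It is labelled by the phase space point

$$h=g'g^{-1},\qquad X=\ell_0^2\sigma^2\,g\hat x_3, \tag{3.3}$$

where $\hat x_i$ are the basis vectors of $\mathbb R^3$.

The $j$-th term lies in the irreducible representation $(j,j)$ of $SU(2)^2$ and has squared norm $\chi(\sqrt j-\sigma)^2(2j+1)^2$. Schur orthogonality therefore gives

$$\int d\sigma\,dg\,dg'\;|\Phi_z\rangle\langle\Phi_z|=1-P_{j=0}. \tag{3.4}$$

Taking products over the edges, we obtain an isometry $(\mathcal W\psi)(z)=\langle\Phi_z|\psi\rangle$ from $\mathcal K_\Gamma$ to the square integrable functions of the labels.

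Gauge transformations act by left multiplication on $g$ and $g'$. Reversing the edge replaces $(g,g')$ by $(g'\varepsilon,g\varepsilon)$, where $\varepsilon=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and so sends $(h,X)$ to $(h^{-1},-hX)$. Thus $\mathcal W$ is covariant under gauge transformations and graph isomorphisms.

**Lemma 2.** *Fix $0<\delta<1$ and $M>0$. For the normalized state with label $z_0$, the probability distribution $|\mathcal W\psi|^2$ is supported in $|\sigma-\sigma_0|<1$. As $\sigma_0\to\infty$, it gives weight $1-O(\sigma_0^{-M})$ to the set*

$$\|h-h_0\|+|X-X_0|/|X_0|\le C\sigma_0^{\delta-1}.$$

The proof is in Appendix D.

## 4 Regularization of the Ricci scalar

### 4.1 Overview of the regularization strategy

We first specify the graphs on which the continuum limit is taken. Let $\mathcal P_\Lambda$ be the set of convex polyhedra with the following properties. They lie between the balls of radii $1/\Lambda$ and $\Lambda$ about the origin, their facets have area at least $1/\Lambda$, and their unit normals differ pairwise by at least $1/\Lambda$.

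A *$(\Lambda,\epsilon)$-regular mesh* is a face-to-face cell decomposition of $\Sigma$, together with a dual graph $\Gamma$, such that:

1. Each cell is $c=\phi_c(\epsilon P_c)$ with $P_c\in\mathcal P_\Lambda$. The map $\phi_c$ is a smooth embedding which takes facets to faces, $d\phi_c(0)$ is an isometry, and $|\nabla d\phi_c|\le\Lambda$.
2. There is one node in each cell, and one edge $e$ of length at most $\Lambda\epsilon$ crossing each face $S_e$.

Replacing $q$ by another smooth metric only changes $\Lambda$. Examples are cubical lattices, uniform subdivisions of a smooth triangulation, and Voronoi decompositions of a torus whose rescaled cells lie in $\mathcal P_\Lambda$. Different cells may have unrelated shapes, and their faces may bend independently.

The *exact data* on a mesh are, for one orientation of each edge,

$$h_e=\mathcal P\exp\Big(-\int_eA\Big),\qquad X_e=\int_{S_e}h_{x\to s_e}E(x). \tag{4.1}$$

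The paths $x\to s_e$ are arbitrary, of length at most $\Lambda\epsilon$. We call data *admissible* if they differ from exact data by at most $\epsilon^2$ in each $h_e$ and $\epsilon^4$ in each $X_e$.

The flux polyhedra reproduce the cells only up to errors $O(\epsilon^2)$ in length. This is the same order as the effect of torsion around an elementary loop. On a straight lattice the errors cancel between opposite edges, but on an irregular mesh they need not. Along a loop of $k$ steps they add up to at most $O(k\epsilon^2)$, whereas the signal grows with the enclosed area, which can be of order $k^2\epsilon^2$. We therefore use long loops and favour those of large area.

### 4.2 Curvature and torsion from closed walks

The following definitions apply to any graph and any data. The step across an edge is

$$d_e=y_e-h_e^{-1}y_{e^{-1}}. \tag{4.2}$$

For a closed walk $\alpha=(e_1,\dots,e_m)$ based at $v$, transport the steps back to $v$ by setting $D_i=(h_{e_{i-1}}\cdots h_{e_1})^{-1}d_{e_i}$. Define

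$$a_\alpha=\frac12\sum_{i<j}D_i\times D_j,\qquad b_\alpha=\sum_iD_i,\qquad f^{\,l}_\alpha=2\operatorname{Tr}\big(\tau_l\,h_{e_m}\cdots h_{e_1}\big). \tag{4.3}$$

These are the area vector of the developed walk, its failure to close, and its rotation.

For a triple of such walks, let $\mathsf a,\mathsf b,\mathsf f$ be the $3\times3$ matrices with these vectors as columns, and let $\Delta=\det\mathsf a$. Summing over all triples of closed walks at $v$ of length at most $k$, we set

$$F_v=\frac{\sum\Delta^{2k-1}\,\mathsf f\operatorname{adj}\mathsf a}{\sum\Delta^{2k}},\qquad T_v=\frac{\sum\Delta^{2k-1}\,\mathsf b\operatorname{adj}\mathsf a}{\sum\Delta^{2k}}. \tag{4.4}$$

Here $\operatorname{adj}$ is the adjugate, and both matrices are zero if the denominator vanishes. They are the averages of $\mathsf f\mathsf a^{-1}$ and $\mathsf b\mathsf a^{-1}$ with weight $\Delta^{2k}$. The weight $\Delta^2$ would give ordinary least squares. The higher power is needed to offset the exponentially large number of walks.

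### 4.3 The regularized Ricci scalar

Following (2.2), we put

$$R_v=-2\operatorname{tr}F_v+\tfrac12(\operatorname{tr}T_v)^2-\operatorname{tr}(T_v^2), \tag{4.5}$$

$$G_v=\frac1{V_v}\sum_{s_e=v}X_e,\qquad \gamma_e=\tfrac12\big(X_e\cdot G_{s_e}-X_{e^{-1}}\cdot G_{t_e}\big), \tag{4.6}$$

with $G_v=0$ at degenerate nodes.

To control nearly degenerate data we use the function $[x]_\ell=x/\sqrt{1+x^2/\ell^2}$, with $[x]_0=0$. It is odd in $x$ and satisfies

$$|[x]_\ell|\le\ell,\qquad |[x]_\ell-x|\le|x|^3/(2\ell^2).$$

With $\ell_e=|X_e|^{1/2}$ and $\ell_v=\max_{s_e=v}\ell_e$, the regularized Ricci scalar is

$$\mathcal R_\Gamma(N)=\sum_vN(v)\Big([V_vR_v]_{\ell_v}-2\sum_{s_e=v}[\gamma_e]_{\ell_e}\Big). \tag{4.7}$$

This function is measurable, gauge invariant and even in $X$. Apart from the values $N(v)$, it depends only on the abstract graph. It obeys

$$|\mathcal R_\Gamma(N)|\le6\,\#\{\text{edges}\}\,\sup|N|\,\max_e\ell_e. \tag{4.8}$$

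**Theorem 1.** *Fix smooth $A,E,N$ and a constant $\Lambda$.*

*(a) There are $C,k_0,r_0>0$ such that, for every $(\Lambda,\epsilon)$-regular mesh, all admissible data and all $k_0\le k\le r_0/\epsilon$,*

$$\max_v\big(|F_v-F(v)|+|T_v-T(v)|\big)+|\mathcal R_\Gamma(N)-I(N)|\le C\Big(\frac1k+k\epsilon\Big). \tag{4.9}$$

*(b) Take exact data on the straight cubical lattice of a three-torus, with straight edges, centred nodes, and paths in (4.1) obtained from one fixed set by scaling and translation. Then the left side of (4.9) is $O(\epsilon)$ for every fixed $k\ge4$.*

The proof is in Appendix B. In particular, when $G=0$, $R_v$ converges uniformly to the Ricci scalar.

To obtain one prescription for all graphs, let $n$ be the number of nodes in the connected component of $v$, and take

$$k=\max\{4,\lceil n^{1/6}\rceil\}. \tag{4.10}$$

On a regular mesh $n\asymp\epsilon^{-3}$, so the error and the physical range $k\epsilon$ are both $O(\epsilon^{1/2})$. The prescription does not depend on $\Lambda$. Any other choice with $k\to\infty$ and $k=o(n^{1/3})$ also converges.

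### 4.4 Formulas of bounded range

On cubical graphs, a *formula of bounded range* is a sum $\sum_v\rho_v$, where $\rho_v$ is one fixed function of the holonomies and fluxes within a fixed graph distance of $v$. We require two properties of this function:

- It is homogeneous of degree $\frac12$ in the fluxes, as dimensional analysis demands in the absence of a length scale.
- It is $C^3$ near the data of the flat unit lattice.

**Theorem 2.** *For every formula of bounded range there are smooth fields on the three-torus with $G=0$, and $(\Lambda,\epsilon)$-regular meshes with fixed $\Lambda$ and $\epsilon\to0$, along which the formula does not converge to $I(1)$. The graphs can be taken diffeomorphic to cubical lattices.*

The proof is in Appendix C. It shows that, at bounded range, bending the faces in flat space imitates curvature.

The phase space function underlying the operator of [3] is a formula of bounded range. It converges on straight lattices, so it must fail on some lattices with bent faces. This is consistent with [3], where the lattice is straight by assumption.

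## 5 The curvature operator

### 5.1 Quantization of the regularized Ricci scalar

We regard (4.7), with the choice (4.10), as a function of the labels (3.3), and define

$$\hat R(N)\big|_{\widetilde{\mathcal H}_\Gamma}=\mathcal W^\dagger\,\mathcal R_\Gamma(N)\,\mathcal W. \tag{5.1}$$

**Theorem 3.** *For real $N$, the operator $\hat R(N)$ maps $\mathscr D$ to itself and is essentially self-adjoint there. It preserves graphs, commutes with gauge transformations, and satisfies*

$$U_\varphi\hat R(N)U_\varphi^{-1}=\hat R(N\circ\varphi^{-1})$$

*for diffeomorphisms $\varphi$. It restricts to an essentially self-adjoint operator on the gauge invariant space. For $N=1$ it induces one on the diffeomorphism invariant space.*

*Proof.* Let $Q_m$ be the finite rank projection in $\mathcal K_\Gamma$ onto states with $m\le\max_e\sqrt{j_e}<m+1$. The function $\mathcal WQ_m\psi$ is supported where all $\sigma_e<m+\frac32$, and $\ell_e=\ell_0\sigma_e$. Hence (4.8) gives

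$$\|\hat RQ_m\|\le C_{\Gamma,N}(m+2).$$

Any two spins occurring in one state (3.2) satisfy $|\sqrt j-\sqrt{j'}|<1$. Therefore $Q_{m'}\hat RQ_m=0$ for $|m-m'|>1$.

So $\hat R$ preserves the states of bounded spin, and it is symmetric because its symbol is real. Gauge invariance and diffeomorphism covariance follow from the corresponding properties of $\mathcal W$ and $\mathcal R_\Gamma$. Gauge invariance in turn implies that $\widetilde{\mathcal H}_\Gamma$ is preserved.

For self-adjointness we use Carleman's argument. Suppose $\hat R^\dagger\psi=\pm i\psi$ in $\widetilde{\mathcal H}_\Gamma$, and write $\psi_m=Q_m\psi$. Pairing the equation with $\psi_{\le m}=\sum_{l\le m}\psi_l$ and taking imaginary parts gives

$$\|\psi_{\le m}\|^2=|\operatorname{Im}\langle\hat R\psi_m|\psi_{m+1}\rangle|\le C_{\Gamma,N}(m+2)\,\|\psi_m\|\,\|\psi_{m+1}\|.$$

Divide by $m+2$ and sum over $m$. The right side has a finite sum, while the left side diverges unless $\psi=0$. Each summand in (3.1) thus has trivial deficiency spaces, and so does the direct sum.

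The same argument applies to the gauge invariant subspace. Finally, each sector of the diffeomorphism invariant space is, up to a constant factor in the scalar product, the subspace of some $\widetilde{\mathcal H}_\Gamma$ fixed by a finite group of graph symmetries [1]. These symmetries commute with $\hat R(1)$ and $Q_m$, so the argument applies again. ∎

**Theorem 4.** *Fix smooth $A,E,N$ and constants $\Lambda$ and $\nu>3$. On a $(\Lambda,\epsilon)$-regular mesh, let $\Psi$ be the normalized product of states (3.2) labelled by the exact data. If $\epsilon$ is small enough and $\ell_0\le\epsilon^\nu$, then*

$$\big\|\big(\hat R(N)-I(N)\big)\Psi\big\|\le C\epsilon^{1/2}, \tag{5.2}$$

*with $C$ independent of the mesh and of $\ell_0$.*

*Proof.* Since $\mathcal W$ is an isometry,

$$\|(\hat R-I)\Psi\|^2\le\int|\mathcal R_\Gamma-I|^2\,|\mathcal W\Psi|^2. \tag{5.3}$$

By Theorem 1, admissible labels contribute $O(\epsilon)$.

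The exact fluxes have size $\asymp\epsilon^2$, so $\sigma_e\ge c\,\epsilon^{1-\nu}$ on every edge. Choose $\delta$ with $(1-\delta)(\nu-1)>2$. Lemma 2, applied to each of the $O(\epsilon^{-3})$ edges, shows that inadmissible labels have probability $O(\epsilon^M)$ for every $M$.

On the support of $\mathcal W\Psi$ we have $\ell_e=O(\epsilon)$, so $\mathcal R_\Gamma=O(\epsilon^{-2})$ by (4.8). The inadmissible labels therefore contribute $O(\epsilon^{M-4})$. ∎

Equation (5.2) bounds both the error in the expectation value and the dispersion. Lengths are measured in a fixed macroscopic unit.

### 5.2 Discussion

**The adjoint operator.** The difficulty identified in [3] is that holonomy operators can erase an edge, which the adjoint could then restore in infinitely many ways. The states (3.2) have no spin zero component, so no edge is erased. This realizes the graph-preserving projection discussed in [3].

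**The Hamiltonian constraint.** The Euclidean term of the constraint has density

$$\frac{\epsilon^{ij}{}_kE^a_iE^b_jF^k_{ab}}{\sqrt{|\det E|}}=2\sqrt q\operatorname{tr}F.$$

By (4.9) it is regularized by $\sum_vN(v)[2V_v\operatorname{tr}F_v]_{\ell_v}$, which also obeys (4.8). Theorems 3 and 4 therefore hold, with the same proofs, for any real combination of this term and (1.1). This includes the Lorentzian Hamiltonian constraint, up to terms which vanish with the Gauss constraint. We make no claim about the constraint algebra.

**Quantization ambiguities.** The profile $\chi$, the function $[x]_\ell$ and the growth of $k$ are choices. Changing $\chi$, or using another growth rate allowed in section 4.3, changes the operator on a given graph but not its limit. Theorem 2 excludes a bounded $k$.

## 6 Conclusions

We have defined a scalar curvature operator on all graphs, with the invariance and self-adjointness properties expected of a geometric observable. Its continuum and semiclassical limits hold on irregular meshes of arbitrary valence. This removes both obstacles left open in [3]. The cost is a range which grows slowly in graph distance while shrinking in physical distance, and some such growth is necessary for smooth, scale-free formulas.

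The operator is defined on every graph, but the limit theorems concern graphs dual to regular meshes. The states in Theorem 4 are kinematical coherent states. Inequality (5.3) also applies to gauge invariant states, but we have not estimated it for gauge-projected coherent states. We do not claim that the rate $\epsilon^{1/2}$ or the condition $\nu>3$ is optimal. Theorem 2 also leaves room for formulas of bounded range on narrower classes of meshes, such as triangulations.

## A Ricci scalar in terms of curvature and torsion

Write $A^i=\omega^i+\kappa^i$, where $\omega$ is the spin connection and $\kappa^i=\kappa_{ij}\theta^j$. We use

$$\mathcal D_\omega\theta=0,\qquad \theta^i\wedge\theta^j=\epsilon_{ijk}E^k,\qquad \theta^i\wedge E^j=\delta^{ij}\,\mathrm{vol}.$$

They give

$$T=(\operatorname{tr}\kappa)\,1-\kappa^{\mathsf T},\qquad G^i=\epsilon_{ijk}\kappa_{jk},\qquad \theta^i\wedge\kappa^i=G^iE^i.$$

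The curvature two-form of $A$ is that of $\omega$ plus $\mathcal D_\omega\kappa^i+\frac12\epsilon_{ijk}\kappa^j\wedge\kappa^k$. Wedge this expression with $\theta^i$ on the left. The first term gives $-\frac12{}^{(3)}\!R\,\mathrm{vol}$, and the second gives $-d(\theta^i\wedge\kappa^i)$. Thus

$$\operatorname{tr}F=-\tfrac12{}^{(3)}\!R-\operatorname{div}G+\tfrac12\big[(\operatorname{tr}\kappa)^2-\operatorname{tr}(\kappa^2)\big].$$

Since $\operatorname{tr}T=2\operatorname{tr}\kappa$ and $\operatorname{tr}(T^2)=(\operatorname{tr}\kappa)^2+\operatorname{tr}(\kappa^2)$, the bracket equals $\frac12(\operatorname{tr}T)^2-\operatorname{tr}(T^2)$. This proves (2.2).

As a check, a left-invariant frame on the unit three-sphere with $A=0$ has $T=\pm2\cdot1$ and $G=0$. Equation (2.2) gives ${}^{(3)}\!R=18-12=6$.

## B Convergence of the regularization

### B.1 Stability of the polyhedra

We prove Lemma 1. Write $P(n,\eta)=\{x:n_I\cdot x\le\eta_I\}$, with unit normals $n_I$. We work near parameters $(n^0,\eta^0)$ for which the normals are distinct and all facets have positive area.

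The polyhedron contains a point where all the inequalities are strict, and each facet contains a point where all the other inequalities are strict. Parametrize the facet planes smoothly. A change of size $t$ in $(n,\eta)$ then leaves the polyhedron, and each facet, between homothetic copies with ratios $1\pm Ct$. Consequently the volume $V$, the facet areas $\mu_I$ and all centroids are Lipschitz in $(n,\eta)$.

We use the following result [15]. For fixed normals, $V$ is $C^2$ in $\eta$ and $\partial V/\partial\eta_I=\mu_I$. Its Hessian $H$ has off-diagonal entries $L_{IJ}/|n_I\times n_J|$, where $L_{IJ}$ is the length of the common edge, and zero for non-adjacent facets. The kernel of $H$ consists exactly of the translations $(n_I\cdot t)_I$, $t\in\mathbb R^3$.

The lengths $L_{IJ}$ are continuous in $(n,\eta)$, because interior points of an edge satisfy the remaining inequalities strictly. The diagonal entries are fixed by $\sum_JH_{IJ}n_J=0$. Hence $H$ is jointly continuous.

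Let $\Pi$ be the orthogonal projection onto $Y=\{\mu:\sum_I\mu_In^0_I=0\}$. At the base point $H$ is invertible on $Y$. By the contraction mapping theorem, the equation

$$\Pi\mu(n,\eta)=\Pi\mu',\qquad \eta\in\eta^0+Y,$$

has a local solution $\eta(n,\mu')$ which is Lipschitz in both arguments.

Suppose that $\sum_I\mu'_In_I=0$. The areas $\mu(n,\eta)$ satisfy the same closure relation, and $\Pi$ is injective on its solution space for $n$ near $n^0$. Hence $\mu(n,\eta)=\mu'$, and $P(n,\eta)$ is the Minkowski polyhedron. This proves the Lipschitz claim.

Near a simple polyhedron the vertices are smooth in $(n,\eta)$, and the implicit function theorem gives smoothness. ∎

The area vectors of polyhedra in $\mathcal P_\Lambda$ have bounded number and form a compact set of nondegenerate configurations. The Lipschitz constant is therefore uniform in a neighbourhood of that set.

### B.2 A single step

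All constants below depend only on $\Sigma,A,E,N$ and $\Lambda$. Put $r=k\epsilon\le r_0$, with $r_0$ small.

Fix a node $v$. Choose the radial gauge at $v$, and coordinates centred there with $\theta^i(v)=dx^i$. Then

$$\theta^i=dx^i+O(|x|),\qquad A=O(|x|),$$

with derivatives bounded uniformly in $v$. Every walk of length at most $k$ from $v$ stays in $|x|\le Cr$.

Consider a cell $c$ in this region, with node $v'$. We may take $\phi_c$ orientation preserving, so that $\phi_c^*\theta=O_c\,d\xi+O(\epsilon)$ for a rotation $O_c$. The transports in (4.1) are $1+O(\epsilon)$. The outgoing fluxes are therefore the area vectors of $\epsilon O_cP_c$ up to $O(\epsilon^3)$, and this remains true after subtracting their mean.

Let $p_{v'}$ and $m_e$ be the images under $\phi_c$ of the centroids of $\epsilon P_c$ and of the facet belonging to $e$. Lemma 1 and scaling give

$$V_{v'}=\operatorname{vol}(c)\big(1+O(\epsilon)\big),\qquad y_e=\theta(v')(m_e-p_{v'})+O(\epsilon^2). \tag{B.1}$$

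The map $\phi_c$ is affine up to $O(\epsilon^2)$ and preserves areas up to a factor $1+O(\epsilon)$. So $m_e$ lies within $O(\epsilon^2)$ of the mean of $x$ over $S_e$, taken with the metric area element. The same holds for $m_{e^{-1}}$. These two points therefore cancel in (4.2) up to $O(\epsilon^2)$, and

$$d_e=\int_{p_{s_e}}^{p_{t_e}}\theta+O(\epsilon^2), \tag{B.2}$$

where the integral follows the coordinate segment.

### B.3 A closed walk

Let $\alpha$ be a closed walk at $v$ of length at most $k$. Let $\pi$ be the closed polygon through the corresponding points $p$, and set $a_\pi=\frac12\oint_\pi x\times dx$. Both curves have length $O(r)$. Taylor expansion at $v$, with $A(v)=0$, gives

$$\oint_\pi\theta=T(v)a_\pi+O(r^3),\qquad \oint_\pi A=F(v)a_\pi+O(r^3). \tag{B.3}$$

For admissible data $h_e=1-\int_eA+O(\epsilon^2)=1+O(r\epsilon)$. All partial products along $\alpha$ are then $1+O(r^2)$, so $D_i=d_{e_i}+O(r^2\epsilon)$. By (B.2), $D_i$ differs from the corresponding side of $\pi$ by $O(r\epsilon)$. It follows that

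$$a_\alpha=a_\pi+O(r^3),\qquad b_\alpha=\oint_\pi\theta+O(k\epsilon^2+r^3),\qquad f_\alpha=\oint_\alpha A+O(k\epsilon^2+r^4). \tag{B.4}$$

The curves $\alpha$ and $\pi$ differ by at most $k$ loops of length $O(\epsilon)$. By Stokes' theorem, their integrals of $A$ differ by $O(k\epsilon^2)$. Since $k\epsilon^2=r^2/k$, we conclude that

$$|b_\alpha-T(v)a_\alpha|+|f_\alpha-F(v)a_\alpha|\le Cr^2(1/k+r),\qquad |a_\alpha|\le Cr^2. \tag{B.5}$$

### B.4 Walks of large area

A ball of radius $2\epsilon$ meets a bounded number of cells, since each cell has diameter $O(\epsilon)$ and volume $\asymp\epsilon^3$. The ball stays connected when the one-skeleton of the decomposition is removed. Hence any two cells containing points at distance at most $\epsilon$ are joined by a walk of bounded length.

Take a coordinate square of side $\lambda r$, with a corner at $v$ and normal $\hat x_i$. Divide its boundary into segments of length at most $\epsilon$, and join the cells containing successive division points. This produces a closed walk at $v$ of length at most $C_1(\lambda k+1)$. For $\lambda=1/(2C_1)$ and $k\ge2C_1$, that length is at most $k$.

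The polygon of this walk differs from the square by $O(k)$ loops of length $O(\epsilon)$. Thus

$$a_\alpha=\lambda^2r^2\hat x_i+O(r^2/k+r^3).$$

Taking $i=1,2,3$, with $k_0$ large and $r_0$ small, we obtain

$$\max|\Delta|\ge\tfrac12\lambda^6r^6. \tag{B.6}$$

If $n_0$ bounds the valence, the number of triples is $\mathcal N\le n_0^{3k+3}$. Hölder's inequality gives

$$\frac{\sum|\Delta|^{2k-1}}{\sum\Delta^{2k}}\le\Big(\frac{\mathcal N}{\sum\Delta^{2k}}\Big)^{1/(2k)}\le\frac{n_0^3}{\max|\Delta|}\le\frac C{r^6}. \tag{B.7}$$

Because $\mathsf a\operatorname{adj}\mathsf a=\Delta\cdot1$, we can write

$$T_v-T(v)=\frac{\sum\Delta^{2k-1}\,(\mathsf b-T(v)\mathsf a)\operatorname{adj}\mathsf a}{\sum\Delta^{2k}}.$$

By (B.5), each matrix $(\mathsf b-T(v)\mathsf a)\operatorname{adj}\mathsf a$ is $O(r^6(1/k+r))$. Then (B.7) gives $T_v-T(v)=O(1/k+r)$. The same argument applies to $F_v$.

### B.5 The integrated scalar

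We have $V_vR_v=O(\epsilon^3)$ and $\ell_v\asymp\epsilon$, so the bracket in (4.7) changes this term by $O(\epsilon^7)$. By (2.2) and (B.1),

$$\sum_vN(v)[V_vR_v]_{\ell_v}=\int N\big({}^{(3)}\!R+2\operatorname{div}G\big)\mathrm{vol}+O(1/k+r). \tag{B.8}$$

In the radial gauge at $v$, the transports defining its outgoing fluxes are $1+O(\epsilon^2)$. Stokes' theorem gives

$$\sum_{s_e=v}X_e=\int_cdE+O(\epsilon^4)=\operatorname{vol}(c)\,G(v)+O(\epsilon^4).$$

Hence $G_v=G(v)+O(\epsilon)$, and

$$[\gamma_e]_{\ell_e}=\int_{S_e}G^iE^i+\delta_e,\qquad \delta_e=O(\epsilon^3),\qquad \delta_{e^{-1}}=-\delta_e.$$

By antisymmetry, the remainders contribute $\sum_{\rm edges}(N(s_e)-N(t_e))\delta_e=O(\epsilon)$. The surface integrals around a cell add up to $\int_c(\operatorname{div}G)\,\mathrm{vol}$. Therefore

$$\sum_vN(v)\sum_{s_e=v}[\gamma_e]_{\ell_e}=\int N(\operatorname{div}G)\,\mathrm{vol}+O(\epsilon). \tag{B.9}$$

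Subtracting twice (B.9) from (B.8) completes the proof of Theorem 1(a).

### B.6 Straight cubical lattices

Fix $k\ge4$, and use coordinates in B.2 which are affine in those of the lattice. The polygon $\pi$ now coincides with $\alpha$ and the holonomies are exact. The error $k\epsilon^2$ is therefore absent from the estimate of $f_\alpha$.

The rescaled fluxes $\epsilon^{-2}X_e$ are smooth in $\epsilon$ and in the position $x$ of the node. At $\epsilon=0$ they describe a parallelepiped, which is simple. By Lemma 1, the error in (B.2) equals $\epsilon^2\beta_\mu(x,\epsilon)$, where $\beta_\mu$ is smooth and $\mu$ is one of the six edge directions.

From $d_{e^{-1}}=-h_ed_e$ and $h_e=1+O(\epsilon^2)$, we get $\beta_{-\mu}=-\beta_\mu+O(\epsilon)$ along the walk. A short closed walk takes equally many steps in the directions $\mu$ and $-\mu$. These errors thus sum to $O(\epsilon^3)$, and the first bound in (B.5) improves to $O(\epsilon^3)$.

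Three elementary plaquettes give $\max|\Delta|\ge c\,\epsilon^6$. The rest of the proof is unchanged and yields Theorem 1(b). ∎

## C Failure of formulas of bounded range

We prove Theorem 2 by assuming that a formula converges in all the cases allowed there.

**A family of fields.** On $\mathbb R^3/\mathbb Z^3$ take $A=0$ and

$$\theta=(dx,\ dy,\ dz+u),\qquad u=u_1(x,y)\,dx+u_2(x,y)\,dy.$$

Then

$$E^1=dy\wedge dz-u_1\,dx\wedge dy,\qquad E^2=dz\wedge dx-u_2\,dx\wedge dy,\qquad E^3=dx\wedge dy.$$

These forms are closed, so $G=0$. With $B=\partial_xu_2-\partial_yu_1$ we have $T=\operatorname{diag}(0,0,B)$, and (2.2) gives ${}^{(3)}\!R=-B^2/2$.

On the straight lattice with $\epsilon=1/L$, the data depend only on the means $w(m)\in\mathbb R^2$ of $(u_1,u_2)$ over the squares $m\in(\mathbb Z/L)^2$. Homogeneity supplies a factor $\epsilon$, and the sum over layers supplies a factor $L$. The formula thus becomes

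$$S_L(w)=\sum_m\rho\big(w(m+\cdot)\big),$$

where $\rho$ is a fixed function of finitely many vectors, $C^3$ near zero.

A small constant $u=c$ is flat, and gives $S_L(c)=L^2\rho(c,\dots,c)$. Convergence forces $S_L(c)=0$.

**Bending the faces.** Let $p_1,p_2\in(0,\pi)$ be rational multiples of $\pi$, and let $\zeta(m)=\operatorname{Re}(Ze^{ip\cdot m})$ with $Z\in\mathbb C^2$.

For $\kappa\in p+2\pi\mathbb Z^2$, the mean of $\nabla e^{i\kappa\cdot\xi}$ over the unit square with corner $m$ is

$$-i(e^{ip_1}-1)(e^{ip_2}-1)\,e^{ip\cdot m}\,\big(1/\kappa_2,\ 1/\kappa_1\big).$$

The vectors obtained for $\kappa=p$ and $\kappa=p+(2\pi,0)$ are linearly independent. There is therefore a real periodic trigonometric polynomial $\Xi$ whose gradient has means $\zeta(m)$.

For $L$ a multiple of its period, deform the mesh and its graph by

$$(x,y,z)\mapsto\big(x,\ y,\ z+\epsilon^2\,\Xi(x/\epsilon,y/\epsilon)\big).$$

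The differential of this map is $1+O(\epsilon)$, and its second derivatives are bounded uniformly in $\epsilon$. The deformed meshes are thus regular with a fixed $\Lambda$. Pulling back shows that the flat field $u=c$ has data $w=c+\epsilon\zeta$ on them. By assumption, $S_L(c+\epsilon\zeta)\to0$.

Now expand in $\epsilon$. The constant term vanishes. The linear term vanishes because $\zeta$ has zero mean, and the cubic remainder is $O(L^2\epsilon^3)=O(\epsilon)$.

The Hessian of $S_L$ at $c$ is a convolution with a finitely supported kernel, independent of $L$ for large $L$. Let $K_c(p)$ be its Hermitian Fourier symbol. The quadratic term equals $\frac14Z^\dagger K_c(p)Z$, and so must vanish.

Hence $K_c$ vanishes on a dense subset of $(0,\pi)^2$. Being a trigonometric polynomial, it vanishes identically. The Hessian of $S_L$ is therefore zero at every small constant.

**The contradiction.** The derivative $\mathcal E_m=\partial S_L/\partial w(m)$ is a fixed $C^2$ function of the values of $w$ near $m$. It vanishes at constants, by translation invariance and $S_L(c)=0$. We have just shown that its first derivatives vanish there too. Expanding about the constant $w(m)$ gives

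$$|\mathcal E_m(w)|\le C\max_{m'\text{ near }m}|w(m')-w(m)|^2.$$

Let $w$ be the data of $u=\sin(2\pi x)\,dy$ on the straight lattice. For small $t>0$ we have $|\mathcal E_m(tw)|\le Ct^2\epsilon^2$, and so

$$|S_L(tw)|=\Big|\int_0^tdt'\sum_m\mathcal E_m(t'w)\cdot w(m)\Big|\le Ct^3$$

uniformly in $L$. But the field $tu$ has $I(1)=-\pi^2t^2$. For small $t$ this contradicts convergence. ∎

## D Concentration of the coherent states

We prove Lemma 2. By covariance we may take $g_0=g_0'=1$. Schur orthogonality gives

$$\langle\Phi_{z_0}|\Phi_z\rangle=\sum_jc_j\,w^{2j},\qquad w=\overline{g'_{11}}\,g_{11},$$

$$c_j=\chi(\sqrt j-\sigma_0)\,\chi(\sqrt j-\sigma)\,(2j+1)^2.$$

This vanishes unless $|\sigma-\sigma_0|<1$. There are $O(\sigma_0)$ nonzero terms, all with $j\asymp\sigma_0^2$. The $l$-th differences of $c_j$ are $O(\sigma_0^{4-l})$.

Put $\eta=\sigma_0^{\delta-1}$. If $|w|\le1-\eta^2$, the sum is $O(\sigma_0^5e^{-c\sigma_0^{2\delta}})$. If $|1-w|\ge\eta$, summing by parts $l$ times bounds it by

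$$C_l\,\sigma_0^{5-l}\eta^{-l}=C_l\,\sigma_0^{5-l\delta}.$$

For large $\sigma_0$ we have $\|\Phi_{z_0}\|\ge1$, and the relevant labels have measure at most $2$. These two regions therefore have probability $O(\sigma_0^{-M})$ for every $M$.

In the remaining region $|g_{11}|$ and $|g'_{11}|$ exceed $1-\eta^2$, and their phases differ by $O(\eta)$. So $g$ and $g'$ lie within $O(\eta)$ of the same diagonal matrix. This gives $h=1+O(\eta)$ and $g\hat x_3=\hat x_3+O(\eta)$. Together with $\sigma^2/\sigma_0^2=1+O(1/\sigma_0)$, it proves the lemma. ∎
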